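\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Th}{Th}

\begin{document}
\setcounter{section}{-1}

\title[A non-G-compact $\aleph_0$-categorical theory]
{A short construction of a non-G-compact $\aleph_0$-categorical
theory without AZ-enumerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$\aleph_0$-categoricity, Lascar strong types,
G-compactness, AZ-enumerations}

\begin{abstract}
We give a short proof of Ivanov's theorem that some one-sorted
$\aleph_0$-categorical theory is not G-compact and has a countable
model without AZ-enumerations. The model lives on $\Q$, and the
failure of G-compactness is witnessed by translation by $1/2$.
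\end{abstract}

\maketitle

\section{Introduction}

Lascar defined G-compactness in \cite{lascar}, and Casanovas, Lascar,
Pillay and Ziegler showed in \cite{clpz} that it can fail. Ivanov
\cite{iv} then proved that it can fail for a one-sorted
$\aleph_0$-categorical theory, whose countable model moreover has no
AZ-enumeration. We prove both parts of his theorem, using only the
Ryll-Nardzewski theorem and the standard description of Lascar strong
types recalled below.

\medskip

Let $\C$ be a monster model of a complete theory $T$ in a countable
language. For $1\le\delta\le\omega$ there is a finest bounded
$\Aut(\C)$-invariant equivalence relation $E_L^\delta$ on
$\C^\delta$, and a finest bounded $\emptyset$-type-definable one,
$E_{KP}^\delta$. Thus $E_L^\delta\subseteq E_{KP}^\delta$. The theory
$T$ is \emph{G-compact} if these two relations agree for every
$\delta$. The $E_L^\delta$-classes, called \emph{Lascar strong types},
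are the orbits on $\C^\delta$ of the group $\Aut_L(\C)$ generated by
the automorphisms which fix some small elementary substructure
pointwise (see \cite{clpz}, \cite{zie}).

\medskip

The argument of \cite{iv} uses a generalized Fra\"{\i}ss\'e limit,
and a second amalgamation to build elementary substructures over which
given tuples have the same type. The shortest earlier proof we know of
the statement on G-compactness is due to Casanovas, Pel\'aez and
Ziegler \cite{cpz}. Using stable embeddedness, they prove a general
theorem which interprets any many-sorted $\aleph_0$-categorical theory
in a one-sorted one. They then quote the counterexample of \cite{clpz}
and transfer its failure of G-compactness. They do not treat
enumerations.

We keep three ideas from these papers. A circle with a step of length
$1/n$ is the source of large Lascar distances in \cite{clpz}. Mapping
$n$-element sets generically to the $n$-th circle is proposed in the
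introduction of \cite{iv}, and the back-and-forth in
Proposition~\ref{cat} is a direct version of the lifting of
automorphisms in \cite{cpz}. Proposition~\ref{az} is a variant of
\cite[Proposition 1.1]{iv}; see also \cite{im}. No result of these
papers on their examples is assumed.

The simplification, which we have not found in earlier work, is to
make the generic map commute with an action of $(\Q,+)$. This costs
nothing, because $\Q$ acts freely on its nonempty finite subsets. As a
divisible group can act on a finite set only trivially, translations
then preserve the Lascar strong types of all finite tuples. This
replaces the construction of elementary substructures in \cite{iv},
and both the transfer and the appeal to \cite{clpz} in \cite{cpz}. We
never need quantifier elimination, or Newelski's theorem on diameters
\cite{new}.

In Section 1 we attach a structure to any generic colouring, and show
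that it is $\aleph_0$-categorical and has no AZ-enumeration. In
Section 2 we construct a generic colouring compatible with
translations and deduce the theorem.

\section{Enumerations}

Let $S=\Q/\Z$, and for $s\in S$ let $\|s\|$ be the distance from $s$
to $0$ along the circle. A \emph{block} is a finite subset of $\Q$
with at least two elements. A \emph{colouring} is a map $c$ from the
set of blocks to $S$. We call $c$ \emph{generic} if it has the
following property.

\begin{quote}
$(*)$ For every finite $A\subset\Q$ and every map $t$ from the
nonempty subsets of $A$ to $S$, there is $x\in\Q\setminus A$ such that
$c(B\cup\{x\})=t(B)$ for all nonempty $B\subseteq A$.
\end{quote}

A tuple is \emph{injective} if its entries are distinct. The colour
$c(\bar u)$ of an injective tuple is the colour of its set of entries.
Define a structure $M_c=(\Q,R_2,R_3,\dots)$ by putting, for $n$-tuples
$\bar u$ and $\bar v$,
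\[
R_n(\bar u,\bar v)\iff
\bar u,\bar v\text{ are injective and }
\|c(\bar u)-c(\bar v)\|<1/n .
\]
The order and the addition of $\Q$ are not in the language.

\begin{prop}\label{cat}
If $c$ is generic, then $M_c$ is $\aleph_0$-categorical.
\end{prop}

\begin{proof}
For $n\ge2$ let $G_n$ be the automorphism group of $S$ with the binary
relation $\|s-s'\|<1/n$. Write the points of $S$ as $(i+r)/n$, with
$i\in\{0,\dots,n-1\}$ and $r\in I=\Q\cap[0,1)$. Whether $(i+r)/n$ and
$(i'+r')/n$ are related depends only on $i$, $i'$ and on which of
$r<r'$, $r=r'$, $r>r'$ holds. So every automorphism of $(I,<)$, acting
on $r$, gives an element of $G_n$. Since $\Aut(I,<)$ has finitely many
orbits on each $I^m$, the group $G_n$ has finitely many orbits on each
$S^m$.

Fix $k$. For an injective $k$-tuple $\bar a$ and $2\le n\le k$, let
$c_n(\bar a)$ list the colours of the blocks $\{a_i:i\in J\}$, where
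$J$ runs through the $n$-element subsets of $\{1,\dots,k\}$ in a fixed
order. There are finitely many possibilities for the $G_n$-orbits of
these lists. By the Ryll-Nardzewski theorem it therefore suffices to
show that if $c_n(\bar b)=\sigma_n(c_n(\bar a))$ with $\sigma_n\in G_n$
for $2\le n\le k$, then an automorphism of $M_c$ sends $\bar a$ to
$\bar b$.

Put $\sigma_n=\mathrm{id}$ for $n>k$. Call an injection $p$ from a
subset of $\Q$ to $\Q$ \emph{good} if
$c(p(B))=\sigma_{|B|}(c(B))$ for all blocks $B$ in its domain. The map
$\bar a\mapsto\bar b$ is good. Suppose $p$ is good with finite domain
$A$, and $x\notin A$. By $(*)$ there is $y\notin p(A)$ such that
\[
c(p(B)\cup\{y\})=\sigma_{|B|+1}(c(B\cup\{x\}))
\quad\text{for all nonempty }B\subseteq A .
\]
Then $p\cup\{(x,y)\}$ is good. The same argument for $p^{-1}$ and the
$\sigma_n^{-1}$ adds any given point to the range. By back-and-forth,
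$\bar a\mapsto\bar b$ extends to a good permutation of $\Q$. This is
an automorphism of $M_c$, because $\sigma_n\in G_n$ for all $n$.
\end{proof}

The next notion goes back to Hrushovski \cite{hr}; see also \cite{ac}.
Let $\prec$ order a countable structure $M$ in type $\omega$. It is an
\emph{AZ-enumeration} if in every sequence $(\bar b_i)_{i<\omega}$ of
tuples of one finite length, some $\bar b_i$ is sent to some
$\bar b_j$ with $i<j$ by a $\prec$-preserving elementary map
$M\to M$.

\begin{prop}\label{az}
If $c$ is generic, then $M_c$ has no AZ-enumeration.
\end{prop}

\begin{proof}
Let $m_1\prec m_2\prec\cdots$ be any enumeration, and put
$D_i=\{m_1,\dots,m_i\}$. For each $i\ge2$ use $(*)$ to choose
$x_i\notin D_i$ such that $D_{i-1}\cup\{x_i\}$ has colour $1/2$, and
$B\cup\{x_i\}$ has colour $0$ for every other nonempty
$B\subseteq D_i$.

Suppose that a $\prec$-preserving embedding $f:M_c\to M_c$ sends
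$(m_i,x_i)$ to $(m_j,x_j)$, where $2\le i<j$. Then
$f(D_i)\subseteq D_j$. The $i$-tuples $(m_1,\dots,m_{i-1},x_i)$ and
$(m_2,\dots,m_i,x_i)$ have colours $1/2$ and $0$, so they are not
$R_i$-related. Each of their images enumerates a block $B\cup\{x_j\}$
with $B\subseteq D_j$ and $|B|=i-1<j-1$. So both images have colour
$0$ and are $R_i$-related, a contradiction.
\end{proof}

\section{The main example}

\begin{lem}\label{col}
There is a generic colouring $c$ such that $c(B+q)=c(B)+q$ for every
block $B$ and every $q\in\Q$.
\end{lem}

\begin{proof}
No block is fixed by a nonzero translation. Hence in each orbit of
blocks under translation we may colour one block as we like, and the
required equation then colours the whole orbit.

List the countably many pairs $(A,t)$ of $(*)$ with $A\ne\emptyset$,
and treat them in turn, colouring finitely many orbits at each step.
Given $(A,t)$, choose $x>\max A$ such that $x-\max A$ exceeds the
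diameter $\max B'-\min B'$ of every block $B'$ coloured so far. The
blocks $B\cup\{x\}$ with $\emptyset\ne B\subseteq A$ then lie in
uncoloured orbits. These orbits are distinct, since the blocks have
the same maximum. Give $B\cup\{x\}$ the colour $t(B)$. After all the
steps, colour the remaining orbits.
\end{proof}

Fix such a colouring, put $M=M_c$, and let $\C\succ M$ be a monster
model. Translations preserve differences of colours, so they are
automorphisms of $M$. We write $\bar u+q$ for the translate of a tuple
$\bar u$.

\begin{lem}\label{div}
For every finite tuple $\bar u$ from $M$ and every $q\in\Q$, the
tuples $\bar u$ and $\bar u+q$ have the same Lascar strong type.
\end{lem}

\begin{proof}
Let $n$ be the length of $\bar u$. The relation $E_L^n$ is invariant,
so by $\aleph_0$-categoricity it is $\emptyset$-definable. Being
bounded, it has finitely many classes by compactness. Thus $\Aut(M)$
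permutes its classes on $M^n$, say $k$ in number, and every $k!$-th
power in $\Aut(M)$ fixes each class. Translation by $q$ is the $k!$-th
power of translation by $q/k!$.
\end{proof}

\begin{lem}\label{step}
Let $f\in\Aut(\C)$ fix some $N\prec\C$ pointwise, and let $\bar u$ be
an injective $n$-tuple from $\C$, where $n\ge2$. Then there is
$\bar w$ such that $R_n(\bar u,\bar w)$ and $R_n(\bar w,f(\bar u))$.
\end{lem}

\begin{proof}
The translates of an injective $n$-tuple from $M$ by
$0,1/n,\dots,(n-1)/n$ have colours equally spaced around the circle.
So $M$ contains $n$ tuples such that every injective $n$-tuple is
$R_n$-related to one of them. This is a first-order statement. Hence
$N$ contains $n$ such tuples, and they have the same property in $\C$.
Let $\bar w$ be one of them with $R_n(\bar u,\bar w)$. Now apply $f$,
which fixes $\bar w$, and use the symmetry of $R_n$.
\end{proof}

\begin{thm}[Ivanov]\label{main}
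There is a one-sorted $\aleph_0$-categorical theory in a countable
language which is not G-compact and whose countable model has no
AZ-enumeration. In fact $\Th(M)$ is such a theory.
\end{thm}

\begin{proof}
By Propositions~\ref{cat} and~\ref{az}, it remains to show that
$\Th(M)$ is not G-compact. Let $\bar a=(1,2,3,\dots)$ and
$\bar b=\bar a+1/2$, and let $\bar a_n$ and $\bar b_n$ consist of
their first $n$ entries. We show that $(\bar a,\bar b)$ lies in
$E_{KP}^\omega$ but not in $E_L^\omega$.

Let $\varphi(\bar x,\bar y)$ belong to the partial type defining
$E_{KP}^\omega$. For some $n$ it involves only the first $n$ variables
of $\bar x$ and of $\bar y$. By Lemma~\ref{div} there is
$f\in\Aut_L(\C)$ with $f(\bar a_n)=\bar b_n$. Since
$(\bar a,f(\bar a))\in E_L^\omega\subseteq E_{KP}^\omega$, we have
$\varphi(\bar a,f(\bar a))$, and therefore $\varphi(\bar a,\bar b)$.
Thus $(\bar a,\bar b)\in E_{KP}^\omega$.

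Now suppose that $\bar b=f_k\cdots f_1(\bar a)$, where $k\ge1$ and
each $f_i$ fixes an elementary substructure pointwise. Take $n=4k$. By
Lemma~\ref{step}, an $R_n$-path with $2k$ steps joins $\bar a_n$ to
$\bar b_n$ in $\C$. As $M\prec\C$, there is such a path in $M$. Each
of its steps moves the colour by less than $1/n$, so
\[
\tfrac12=\|c(\bar b_n)-c(\bar a_n)\|<\tfrac{2k}{n}=\tfrac12 .
\]
This contradiction shows that $(\bar a,\bar b)\notin E_L^\omega$.
\end{proof}

Like the example in \cite{iv}, the structure $M$ exhibits Lascar
strong types of finite but arbitrarily large diameter. Here the
distance between two tuples is the least number of steps in a chain
joining them in which any two neighbours begin an infinite
indiscernible sequence. Among any $n+1$ points of $S$, two differ by
less than $1/n$. So the terms of an infinite indiscernible sequence of
injective $n$-tuples are pairwise $R_n$-related, and the distance from
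$\bar a_n$ to $\bar b_n$ exceeds $n/2$. By Lemma~\ref{div} these two
tuples have the same Lascar strong type. Its diameter is finite,
because distance depends only on the type of a pair and there are
finitely many $2n$-types.

\end{document}
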